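# Storage capacity of attractor neural networks on scale-free graphs beyond replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hebbian networks on random graphs with prescribed degrees, storing $p=\alpha\langle k\rangle$ patterns at large but finite mean degree. For power laws $p(k)\sim k^{-\gamma}$, replica-symmetric bifurcation analysis predicts retrieval at every temperature when $\gamma\le3$. We examine this prediction rigorously, with no assumption on replica symmetry. For $\gamma\le13/5$, and more generally when the rescaled degree has an infinite moment of order $8/5$, we prove retrieval at every load and temperature. For $\gamma=3$, and for exponents slightly below 3, we prove that the capacity at large connectivity is finite and of order $1+T$, although $\langle k^2\rangle=\infty$. A replica-symmetric treatment of the spin glass state would put the borderline at $\gamma=5/2$. Both results follow from bounds on the Parisi order parameter near zero overlap.

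## 1. Introduction

An associative memory works only while each stored pattern stands out from the noise created by the others. For Hopfield's fully connected model [1], this competition was quantified by Amit, Gutfreund and Sompolinsky [2]. Watkin and Sherrington [3] found that under strong symmetric dilution the noise is that of a Sherrington–Kirkpatrick (SK) spin glass. Wemmenhove and Coolen [4] treated finite connectivity within the replica-symmetric (RS) ansatz.

Pérez Castillo et al. [5] extended the RS solution to arbitrary degree distributions. They found that the temperature at which the paramagnet becomes unstable to retrieval grows with $\langle k^2\rangle$, and concluded that scale-free networks with $\gamma\le3$ retrieve at any temperature. Later RS studies covered spin glasses on scale-free graphs [6] and Hopfield networks on Chung–Lu graphs [7], where the capacity was found to rise strongly as $\gamma\to2$. Rigorous work on general graphs [8] concerns the stability of patterns under the dynamics. When $\langle k^2\rangle=\infty$, however, the paramagnet is also unstable to spin glass order. Retrieval must then compete with a state of broken replica symmetry, and these analyses do not decide the outcome.

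In this paper we decide it at large connectivity, at both ends of the range $2<\gamma\le3$. The capacity is unbounded for $\gamma\le13/5$, and it is of order $1+T$ for $3-\varepsilon_0\le\gamma\le3$, with an absolute constant $\varepsilon_0>0$. Section 3 reduces retrieval to a susceptibility criterion. That reduction adapts known ideas: the comparison of sparse and Gaussian models [9], the treatment of a ferromagnetic term in [10], and Toulouse's criterion for the SK model [11]. The main contribution is section 4, which determines how the hubs of the glassy state respond to a field.

## 2. Model definitions

We place $N$ neurons $\sigma_i=\pm1$ on a graph $G$ drawn uniformly from the simple graphs with degrees $k_1,\dots,k_N$. This is the ensemble of [5]. As $N\to\infty$, the empirical degree distribution and its mean converge to $p(k)$ and $c=\langle k\rangle<\infty$. The vectors $\xi_i\in\{-1,1\}^p$ are uniform, and independent of each other and of $G$. The Hamiltonian and the recall overlaps are

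$$\mathcal H=-\frac1c\sum_{\{i,j\}\in G}(\xi_i\cdot\xi_j)\,\sigma_i\sigma_j,\qquad m^\mu(\sigma)=\frac1N\sum_i\xi_i^\mu\sigma_i. \tag{1}$$

We consider a family of such models with $c\to\infty$ and $p/c\to\alpha>0$, in which $k/c$ converges in law to a variable $w>0$ with $\mathbb Ew=1$. The limit $N\to\infty$ is always taken first. The main example is $p(k)\propto k^{-\gamma}$, $\gamma>2$, above a large lower cutoff. In that case $w$ has the Pareto density

$$(\gamma-1)w_*^{\gamma-1}w^{-\gamma},\qquad w\ge w_*=\frac{\gamma-2}{\gamma-1}. \tag{2}$$

Fix $T=1/\beta>0$. Call a set of configurations *negligible* if, with probability tending to one, its Gibbs weight is exponentially small in $N$.

* There is **retrieval** at $(\alpha,T)$ if, for some $\delta>0$ and all large $c$, the set $\{\max_\mu|m^\mu|\le\delta\}$ is negligible.
* There is **no recall** if, for every $\delta>0$ and all $c\ge c_0(\delta)$, the set $\{\max_\mu|m^\mu|>\delta\}$ is negligible.

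We write $\tau=\beta^2\alpha$. The letters $a,A$ denote positive constants that may change from line to line and do not depend on $N$ or $c$.

## 3. Calculation of the free energy and order parameters

### 3.1. The free energy

Let $\zeta$ be the distribution function of a probability measure on $[0,\tau]$. For each $w$, let $\Phi_w$ solve the Parisi equation

$$\partial_t\Phi_w+\frac w2\left(\Phi_w''+\zeta(t)\Phi_w'^2\right)=0,\qquad \Phi_w(\tau,x)=\log\cosh x. \tag{3}$$

For $t>\tau$ we continue it with $\zeta=1$ and $\Phi_w=\log\cosh x-w(t-\tau)/2$. The solution is even in $x$. Its $x$-derivatives are bounded and depend continuously on $\zeta$ in the weak topology [12,13]. It is 1-Lipschitz in $x$, and at $t=0$ it is $(\tau/2)$-Lipschitz in $w$, uniformly in $\zeta$.

For a random field $x$, and for $M,\eta\in\mathbb R^p$, define

$$\mathcal P(\zeta;x)=\mathbb E\,\Phi_w(0,x)-\frac1{2\tau}\int_0^\tau t\,\zeta(t)\,dt,\qquad 
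\Psi(M,\eta)=\min_\zeta\mathcal P\big(\zeta;\beta(wM+\eta)\cdot\xi\big)-\frac\beta2|M|^2 .$$

Here $\xi$ is uniform on $\{-1,1\}^p$ and independent of $w$.

**Proposition 1.** *Let $Z(\mathcal S)$ be the partition function restricted to a nonempty set $\mathcal S$ defined by conditions on $m(\sigma)=(m^\mu(\sigma))_\mu$. With probability tending to one,*

$$\frac1N\log Z\ge\log2+\sup_{|M|\le2}\Psi(M,0)-o_c(1), \tag{4}$$

$$\frac1N\log Z(\mathcal S)\le\log2+\sup_{|M|\le2}\inf_\eta\Big[\Psi(M,\eta)-\beta\inf_{\sigma\in\mathcal S}\eta\cdot m(\sigma)\Big]+o_c(1), \tag{5}$$

*where $o_c(1)\to0$ as $c\to\infty$.*

*Proof.* We first generate $G$ by pairing half-edges uniformly, allowing loops and multiple edges. We condition on typical patterns: each sublattice $I_\xi=\{i:\xi_i=\xi\}$ contains asymptotically a fraction $2^{-p}$ of the sites of each degree, and of the half-edges.

For $u\in\mathbb R^N$ put

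$$M_u(\sigma)=\sum_iu_i\xi_i\sigma_i,\qquad R_u=\sum_iu_i\sigma_i\sigma_i',\qquad \|u\|^2=2^p\sum_\xi\Big(\sum_{i\in I_\xi}|u_i|\Big)^2,$$

where $\sigma'$ is a second replica. Parseval's identity on $\{-1,1\}^p$ gives, for $|s_i|\le1$,

$$\sum_{S\subset\{1,\dots,p\}}\Big(\sum_iu_is_i\prod_{\mu\in S}\xi_i^\mu\Big)^2\le\|u\|^2. \tag{6}$$

Let $\pi_i=k_i/\sum_jk_j$, so that $\|\pi\|\to1$. We replace the edge terms of $-\beta\mathcal H$, one at a time starting from the last, by independent copies of

$$\frac\beta c|M_\pi(\sigma)|^2+\frac{\beta\sqrt p}c\sum_{i,j}z_{ij}\sqrt{\pi_i\pi_j}\,\sigma_i\sigma_j, \tag{7}$$

with standard Gaussian $z_{ij}$.

Consider the edge formed when $n$ half-edges are still unpaired, and let $\rho_i$ be the fraction of these at site $i$. The endpoints of the edge have law $\rho\otimes\rho$, up to $O(1/n)$ in total variation. Let $\langle\cdot\rangle$ be the Gibbs average on $\mathcal S$ for all the other terms. With $x=\beta\,\xi_i\cdot\xi_j/c$,

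$$\log\langle e^{x\sigma_i\sigma_j}\rangle=x\langle\sigma_i\sigma_j\rangle+\tfrac12x^2\big(1-\langle\sigma_i\sigma_j\rangle^2\big)+O(|x|^3).$$

We average this over the endpoints. By (6), the products of two distinct patterns in $x^2$ contribute $O(c^{-2}\|\rho\|^2)$. By Cauchy–Schwarz,
$$\sum_{i,j}\rho_i\rho_j|\xi_i\cdot\xi_j|^3\le\|\rho\|^2\,\mathbb E|\xi\cdot\xi'|^3\le3p^{3/2}\|\rho\|^2 .$$
The mean increment of $\log Z(\mathcal S)$ is therefore

$$\frac\beta c\langle|M_\rho|^2\rangle+\frac{\beta^2p}{2c^2}\big(1-\langle R_\rho^2\rangle\big)+O(c^{-3/2}\|\rho\|^2)+O_c(1/n),$$

where $O_c$ allows a constant depending on $c$. Gaussian integration by parts gives the same two leading terms for (7), with $\pi$ in place of $\rho$ and an error $O(c^{-2})$. By (6), the leading terms differ by at most $Ac^{-1}\|\rho-\pi\|(\|\rho\|+\|\pi\|)$.

The unpaired half-edges form a uniform sample of size $n$. Hence $\mathbb E\|\rho\|^2\le\|\pi\|^2+2^p/n$ and $\mathbb E\|\rho-\pi\|^2\le2N/n$. Summing over $n\le\sum_ik_i$, the total error is at most $ANc^{-1/2}+o(N)$.

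Up to a further error $o_c(1)$ per site, the exponent is now $N\beta|M_\pi|^2/2$ plus a centred Gaussian process with covariance $N\tau R_\pi^2/2$. We use
$$\tfrac12|M_\pi|^2=\max_M\big(M\cdot M_\pi-\tfrac12|M|^2\big).$$
Any fixed $M$ gives a lower bound. For the upper bound, we cover the ball $|M|\le2$ by a finite net and use Gaussian concentration. For each point of the net, we bound the indicator of $\mathcal S$ by $\exp[N\beta(\eta\cdot m(\sigma)-\inf_{\mathcal S}\eta\cdot m)]$.

What remains is an SK model with weights $w_i=k_i/c$ and fields $\beta(w_iM+\eta)\cdot\xi_i$. For finitely many species, with a nonnegative definite variance matrix and species-dependent fields, the limiting value of $N^{-1}\mathbb E\log Z$ is the infimum of the multi-species Parisi functional. This is Theorem 1 of [14], with the remark there on external fields; see also [15].

Our variance matrix is $\tau w_sw_{s'}/2$. For species of proportions $\lambda_s$ and overlaps $q^s$, the functional then depends on the overlaps only through $t=\tau\sum_s\lambda_sw_sq^s$, and it equals $\log2+\mathcal P$. To apply it, we truncate and renormalize the weights. By Gaussian interpolation, this changes the free energy by at most a constant times the $L^1$ change of the weights. The Lipschitz bounds on $\Phi_w$ let us remove the truncation, and then replace $k/c$ by $w$, uniformly in $|M|\le2$ and $\eta$.

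Finally, switching two edges changes $\log Z(\mathcal S)$ by at most $8\beta p/c$. By Azuma's inequality, deviations of order $N$ have exponentially small probability. When the degree distribution and its finite mean converge, the multigraph is simple with probability $e^{-o(N)}$ [16]. We may therefore condition on this event. ∎

### 3.2. The susceptibility of a neuron

Write $B=\Phi_w'$, $V=\Phi_w''$ and $D=\Phi_w'''$. Let $Y$ solve $dY=w\zeta B(t,Y)\,dt+\sqrt w\,dW$. Along $Y$, Itô's formula gives

$$dB=\sqrt w\,V\,dW,\qquad dV=-w\zeta V^2dt+\sqrt w\,D\,dW,\qquad dD=-3w\zeta VD\,dt+\sqrt w\,D'\,dW. \tag{8}$$

The susceptibility of a neuron of relative degree $w$ is $\chi_w=V(0,0)$. We compare it with

$$\omega(w)=\sup_{t>0}\min\{\zeta(t),(wt)^{-1/2}\}. \tag{9}$$

The function $\omega$ is nonincreasing and $w\omega^2$ is nondecreasing, so $\omega$ is continuous.

**Lemma 1.** *The following hold for every $\zeta$, with $z$ standard Gaussian.*

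(a) *$0<V\le1$, and $D<0$ for $x>0$. Moreover $-D(t,x)\ge ax$ for $0\le x\le1$ and $t\le\tau$, uniformly for $w$ in compact subsets of $(0,\infty)$.*

(b) *$V(s,x)\le\zeta(t-)+[w(t-s)]^{-1/2}$ for $s<t$.*

(c) *$B(0,x)\ge\mathbb E\tanh[\zeta(t)(x+\sqrt{wt}\,z)]$ for $x\ge0$ and $t>0$.*

(d) *$\omega/\sqrt3\le\chi_w\le2\omega$, and $V(s,x)\le3\omega$ whenever $ws\omega^2\le1/2$.*

*Proof.* Start $Y$ at $(s,x)$. By (8),

$$V(s,x)=\mathbb EV(t,Y_t)+\int_s^t\zeta(u)\,d\,\mathbb EB(u,Y_u)^2. \tag{10}$$

At $t=\tau$ we have $V=1-B^2$. Hence $V>0$, and $\zeta(s)(1-B^2)\le V\le1-B^2$ at $(s,x)$.

(a) The process $D\exp(3w\int\zeta V)$ is a bounded martingale. Start it at $x>0$, and stop it at time $\tau+1$ or when $Y$ hits zero, where $D=0$. This gives
$$-D(s,x)\ge\mathbb E\big[2\tanh Y_{\tau+1}\,\mathrm{sech}^2Y_{\tau+1};\ Y\text{ stays positive}\big]>0 .$$
While $Y>0$, its drift lies in $[0,w]$. For $x\le1$, the driving Brownian motion started at $x$ stays positive and ends in $[1,2]$ with probability at least $ax$. On that event $Y$ stays positive and ends in $[1,2+w(\tau+1)]$. This proves the linear bound.

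(b) By (a), $V$ decreases with $|x|$, so we may take $x=0$. The drift points away from zero, so $|Y_t|$ stochastically dominates $\sqrt{w(t-s)}\,|z|$. Since $\int V\,dx\le2$, the first term of (10) is at most $2[2\pi w(t-s)]^{-1/2}$. The second is at most $\zeta(t-)$.

(c) Integrating $V\ge\zeta(t)(1-B^2)$ gives $B(t,x)\ge\tanh(\zeta(t)x)$ for $x\ge0$. The function $B$ solves a backward heat equation with source $w\zeta BV$, which is odd and nonnegative for $x\ge0$. The heat semigroup preserves this class of functions, so Duhamel's formula gives (c).

(d) Differentiating (c) at zero and using $\mathrm{sech}^2u\ge e^{-u^2}$ gives $\chi_w\ge\zeta(t)(1+2wt\zeta(t)^2)^{-1/2}$. This is the lower bound. For the upper bounds, apply (b) with $t=1/(w\omega^2)$, where (9) gives $\zeta(t-)\le\omega$. ∎

### 3.3. The retrieval criterion

We call a minimizer of $\mathcal P(\zeta;0)$ a *Parisi order parameter*; one exists by compactness. Its degree-weighted susceptibility is

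$$\mathcal X=\mathbb E[w^2\chi_w]\in(0,\infty]. \tag{11}$$

**Proposition 2.** *If $\beta\mathcal X>1$ for every Parisi order parameter, there is retrieval. If $\beta\mathcal X<1$ for one of them, there is no recall.*

*Proof.* Let $F(r)=\min_\zeta\mathcal P(\zeta;\beta wr)$, with minimizer $\zeta_r$, and let $\psi=\max_{0\le r\le2}[F(r)-\beta r^2/2]$. By (4), $N^{-1}\log Z\ge\log2+\psi-o_c(1)$.

Suppose that $\beta\mathcal X<1$. By Lemma 1(a), $\Phi_w(0,x)\le\Phi_w(0,0)+\chi_wx^2/2$. For $|M|=r$ and $|\eta|=h$ this yields

$$\Psi(M,\eta)\le F(0)+\frac{\beta^2}2(\mathcal Xr^2+2rh+h^2)-\frac\beta2r^2\le\psi+Ah^2 .$$

Apply (5) to $\{\pm m^\mu>\delta\}$ with $\eta=\pm he_\mu$. The supremum in (5) is at most $\psi+Ah^2-\beta h\delta$, which is less than $\psi$ for small $h$. A union bound over the $2p$ sets proves that there is no recall.

Now suppose that $\beta\mathcal X>1$ for every Parisi order parameter. Along some sequence $r\to0$, $\zeta_r$ converges to one of them. We have $F(r)-F(0)\ge\mathcal P(\zeta_r;\beta wr)-\mathcal P(\zeta_r;0)$, so Fatou's lemma gives $\liminf[F(r)-F(0)]/r^2\ge\beta^2\mathcal X/2$ along this sequence. Thus $\psi>F(0)$.

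Given $M$, let $r=|M|$, let $M^\nu$ be a component of largest modulus, and put $\eta=-h\,\mathrm{sgn}(M^\nu)e_\nu$, with $\mathrm{sgn}\,0=1$. With $\zeta_r$ as trial function,

$$\Psi(M,\eta)\le F(r)-\tfrac\beta2r^2+J(\eta),\qquad J(\eta)=\mathbb E\big[\Phi_w(0,\beta(wM+\eta)\cdot\xi)-\Phi_w(0,\beta wr)\big].$$

By Lemma 1(a), $\Phi_w(0,x)$ is a strictly concave function of $x^2$. Hence $J(0)\le0$ by Jensen's inequality. Also $J(\eta)\le J(0)+\beta h$. There are three cases.

1. *$r\le r_0$, for a small fixed $r_0>0$.* Then $F(r)-\beta r^2/2\le\psi-a$ by continuity.

2. *$r>r_0$ and $|M^\nu|\le r/2$.* Then $M\cdot\xi$ is uniformly subgaussian, and $(M\cdot\xi)^2$ has variance $2r^4-2\sum_\mu(M^\mu)^4\ge3r^4/2$. It follows that $J(0)\le-a$, uniformly in $p$ and $M$. Otherwise a subsequential limit of $r$, $\zeta_r$ and the law of $M\cdot\xi$ would give equality in Jensen's inequality for a nonconstant variable.

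3. *$r>r_0$ and $|M^\nu|>r/2$.* Given $w$, the second moment of $(wM+\eta)\cdot\xi$ is at most $w^2r^2-whr+h^2$. This is at most $(wr-h/4)^2$ if $wr\ge2h$, and at most $9h^2$ otherwise. Jensen's inequality gives
$$J(\eta)\le-\tfrac{\beta h}4\,\mathbb E\big[B(0,\beta wr_0/2);\ wr_0\ge2h\big]+\tfrac92\beta^2h^2 .$$
By Lemma 1(c) with $t=\tau$, this is at most $-ah$ for small $h$.

For a small fixed $h$, we thus have $\Psi(M,\eta)\le\psi-ah$ in all cases. On $\{\max_\mu|m^\mu|\le\delta\}$ we have $\eta\cdot m\ge-h\delta$. By (5), this set is negligible for $\delta=a/(2\beta)$ and all large $c$. ∎

## 4. Phase diagram

**Theorem.**

(i) *If $\mathbb Ew^{8/5}=\infty$, there is retrieval for all $\alpha>0$ and $T>0$. This includes the power laws with $2<\gamma\le13/5$.*

(ii) *If $\mathbb Ew^2=\infty$, there is retrieval for $\alpha<\max(T,a_0)$, where $a_0>0$ depends only on the law of $w$.*

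(iii) *There are absolute constants $\varepsilon_0,A_0>0$ such that, for the power laws (2) with $3-\varepsilon_0\le\gamma\le3$, there is no recall when $\alpha>A_0\max(T,1)$.*

Throughout this section, $\zeta$ is any Parisi order parameter and $Y_0=0$. We put

$$g_w(t)=\mathbb EB(t,Y_t)^2,\qquad \Gamma(t)=\mathbb E[wg_w(t)].$$

By (8), $g_w'(t)=w\,\mathbb EV(t,Y_t)^2$. In particular $g_w'(0)=w\chi_w^2$.

### 4.1. Stationarity and the response of single neurons

The following conditions are familiar for the SK model [12,13].

**Lemma 2.** *The support of $\zeta$ contains $0$. At every point $b$ of the support,*

$$\Gamma(b)=b/\tau,\qquad \mathbb E[wg_w'(b)]\le1/\tau. \tag{12}$$

*Proof.* The variation of $\Phi_w(0,0)$ is $\frac w2\int g_w\,\delta\zeta\,dt$ [13]. It is dominated by a multiple of $w$, so $\delta\mathcal P=\frac12\int(\Gamma-t/\tau)\,\delta\zeta\,dt$. Varying towards point masses shows that $G(s)=\int_s^\tau(\Gamma-t/\tau)\,dt$ attains its minimum at every point of the support. Since $\Gamma(\tau)<1$, the point $\tau$ is not such a point.

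For $b>0$, the condition $G'(b)=0$ is the first relation in (12). The inequality $G(b+s)+G(b-s)\ge2G(b)$ reads
$$\int_0^s[\Gamma(b+u)-\Gamma(b-u)]\,du\le s^2/\tau .$$
Each $g_w$ is increasing, so Fatou's lemma gives the second relation. For $b=0$ we use $\Gamma(0)=0$ and $G(s)\ge G(0)$ in the same way.

Suppose the smallest support point $b$ were positive. On $(0,b)$ we would have $g_w''=w^2\mathbb ED^2>0$. Then $bg_w'(b)>g_w(b)$ for all $w$, contradicting (12). ∎

So $g_w$ is convex on any initial interval where $\zeta=0$. The next lemma bounds the departure from convexity in terms of $\zeta$.

**Lemma 3.** *Let $0<b\le\tau$, $\zeta_-=\zeta(b-)$ and $y=wb\,\omega(w)^2$. Then $g_w(b)\le9y$, and*

$$g_w(b)-bg_w'(b)\le54\,\zeta_-\,wb\,\omega\min(y,1), \tag{13}$$

$$K_w:=3g_w(b)-bg_w'(0)-2bg_w'(b)\le1701\,\zeta_-\,wb\,\omega\min(y,1). \tag{14}$$

*Proof.* Write $g=g_w(b)$, $v(s)=V(s,0)=\max_xV(s,x)$ and $\Lambda=w\int_0^b\zeta v\,ds$.

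If $y\le1/2$, Lemma 1(d) gives $g\le9y$ and $\Lambda\le3\zeta_-wb\omega$. If $y>1/2$, then $g\le1\le2y$, and Lemma 1(b) gives $\Lambda\le\zeta_-^2wb+2\zeta_-\sqrt{wb}$. In that case $\min(\Lambda,1)\le3\zeta_-\sqrt{wb}\le3\sqrt2\,\zeta_-wb\omega$. In both cases

$$g\min(\Lambda,1)\le27\,\zeta_-\,wb\,\omega\min(y,1). \tag{15}$$

Let $U(s)=\mathbb EV(s,Y_s)^2$ and $Q(s)=\mathbb ED(s,Y_s)^2$. By (8), for almost every $s$,

$$U'=wQ-2w\zeta\,\mathbb EV^3\ge-2w\zeta vU,\qquad Q'\ge-6w\zeta vQ. \tag{16}$$

Thus $U(s)\le e^{2\Lambda}U(b)$ for $s\le b$. It follows that $g-bg_w'(b)\le(1-e^{-2\Lambda})g\le2g\min(\Lambda,1)$, which proves (13).

For (14), it suffices to show $K_w\le63\,g\min(\Lambda,1)$. If $\Lambda\ge1/21$, this follows from $K_w\le3g$.

If $\Lambda<1/21$, then $e^{6\Lambda}<4/3$, so $Q(s)\le\frac43Q(s')$ for $s\le s'\le b$. Hence $H(s)=w\int_0^sQ$ satisfies $H(s)/s\le\frac43H(b)/b$. By (16),
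$$U(s)\le U(0)+H(s),\qquad H(b)\le U(b)-U(0)+2\Lambda e^{2\Lambda}U(b).$$
Averaging the first inequality over $[0,b]$ gives

$$\frac3b\int_0^bU\,ds\le3U(0)+2H(b)\le U(0)+2U(b)+5\Lambda U(b).$$

Multiplying by $wb$, we obtain $K_w\le5\Lambda\,bg_w'(b)$. If $K_w>0$, its definition forces $bg_w'(b)<3g/2$, and so $K_w\le\frac{15}2\Lambda g$. ∎

### 4.2. Unbounded capacity: proof of (i)

We show that $\mathcal X<\infty$ implies $\mathbb Ew^{8/5}<\infty$. Proposition 2 then gives (i).

Let $b>0$ be a support point. By (12),

$$\mathbb E\big[w\big(bg_w'(b)-g_w(b)\big)\big]\le0. \tag{17}$$

Fix a compact interval $\mathcal W\subset(0,\infty)$ of positive probability. For $w\in\mathcal W$, Lemma 1(a) and $|Y_s-\sqrt w\,W_s|\le ws$ give $Q(s)\ge as$ for small $s$. Therefore, for all $b\le\tau$,

$$bg_w'(b)-g_w(b)=w^2\int_0^bs\,\big(Q-2\zeta\,\mathbb EV^3\big)\,ds\ge ab^3-A\zeta_-b^2 .$$

By (13) and Lemma 1(d), the values $w\notin\mathcal W$ contribute at least $-A\zeta_-b\,\mathcal X$ to (17). Hence $ab^3\le A(\tau+\mathcal X)\,\zeta(b-)\,b$. With $\mathcal X<\infty$, this says that $\zeta(b-)\ge ab^2$ at every positive support point.

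Now take any $t\in(0,\tau)$. Either $\zeta(t)=1$, or the infimum $b$ of the support points above $t$ satisfies $\zeta(t)\ge\zeta(b-)\ge ab^2$. In both cases

$$\zeta(t)\ge at^2. \tag{18}$$

Choosing $t=w^{-1/5}$ in (9) gives $\chi_w\ge aw^{-2/5}$ for large $w$. So $\mathcal X<\infty$ implies $\mathbb Ew^{8/5}<\infty$. ∎

### 4.3. A lower bound on the capacity: proof of (ii)

By Lemmas 1(d) and 2,

$$\mathbb E[w^2\omega^2]\le3\,\mathbb E[w^2\chi_w^2]\le3/\tau. \tag{19}$$

If $\mathbb Ew^2=\infty$, this forces $\omega(w)\to0$ as $w\to\infty$, and hence $\zeta(0)=0$. Since $0$ is in the support, there are positive support points $b\to0$. Along them $\Gamma(b)/b=1/\tau$, while $wg_w(b)/b\le9w^2\omega^2$ by Lemma 3. Dominated convergence gives $\mathbb E[w^2\chi_w^2]=1/\tau$.

As $\chi_w\le1$, we conclude that $\beta\mathcal X\ge\beta/\tau=T/\alpha$. This exceeds one for $\alpha<T$.

If $\tau\le1$, the same bound gives $\beta\mathcal X\ge\beta/\sqrt\tau=\alpha^{-1/2}$. If $\tau>1$, taking $t=\tau$ in (9) gives $\mathcal X\ge a\tau^{-1/2}$, with $a$ depending only on the law of $w$. Thus $\beta\mathcal X\ge a\alpha^{-1/2}$ at all temperatures, which completes (ii). ∎

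### 4.4. Finite capacity: proof of (iii)

Let $\varepsilon=3-\gamma\in[0,1/2]$ and $d\nu=w^{\varepsilon-1}dw$ on $[w_*,\infty)$. All constants in this subsection are absolute. Up to such constants, $\mathcal X$ equals $\int\omega\,d\nu$. We shall prove

$$\mathcal X\le A\max(\tau^{-1},\tau^{-1/2}) \tag{20}$$

for small $\varepsilon$. Then $\beta\mathcal X\le A\max(T/\alpha,\alpha^{-1/2})$, and Proposition 2 gives (iii).

*An inequality between scales.* Let $b>0$ be a support point. Applying (12) at $b$ and at $0$ gives $\mathbb E[wK_w]\ge0$. For $y\ge18$ we use $K_w\le3-wb\chi_w^2\le3-y/3\le-y/6$. For $y<18$ we use (14). The result is

$$\int_{y\ge18}\omega^2\,d\nu\le A\,\zeta(b-)\int_{y<18}\omega\,y\,d\nu. \tag{21}$$

This bounds the contribution of the largest hubs by that of smaller neurons. We iterate it, in the manner of the hole-filling arguments of elliptic regularity theory.

*Choice of scales.* Put $\omega_0=\frac12\min(1,\tau^{-1/2})$ and $\omega_n=2^{-n}\omega_0$. Taking $t=\tau$ in (9) shows that $\omega(w_*)\ge2\omega_0$, and $\omega\to0$ by section 4.3. Let $w_n$ be the smallest $w$ with $\omega(w)=\omega_n$. Since $w\omega^2$ is nondecreasing, $w_0\ge4w_*$.

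Let $b_n=\inf\{t:\zeta(t)>\omega_n\}$. This is a support point, it is nonincreasing in $n$, and $\zeta(b_n-)\le\omega_n$. By (9), $\omega(w)>\omega_n$ exactly when $wb_n\omega_n^2<1$. Therefore

$$w_nb_n\omega_n^2=1,\qquad b_{n+1}/b_n=4w_n/w_{n+1}. \tag{22}$$

Define

$$I_*=\int_{w_*}^{w_0}\omega\,d\nu,\qquad I_n=\int_{w_n}^{w_{n+1}}\omega\,d\nu,\qquad s_n=w_n^\varepsilon\omega_n .$$

By (19), $I_*\le A/(\tau\omega_0)$. Integrating over $[w_0/4,w_0]$ gives $s_0\le2I_*$. To prove (20), it remains to show that $\sum_nI_n\le AI_*$.

Let $R>72$ be fixed below, and assume $R^\varepsilon\le4/3$. Call $n$ *short* if $w_{n+1}\le Rw_n$, and *long* otherwise. For short $n$,

$$s_{n+1}\le\tfrac23s_n,\qquad I_n\le\tfrac43s_n\log R. \tag{23}$$

For long $n$, integrating over $[w_{n+1}/R,w_{n+1}]$ gives

$$s_{n+1}\le\frac{4I_n}{3\log R}. \tag{24}$$

*Long intervals.* For long $n$, apply (21) at $b=b_n$. On $[w_n,w_{n+1}]$ we have $y\ge w/(4w_n)$ by (22). Since $y$ is nondecreasing in $w$, it follows that $y\ge18$ for all $w\ge72w_n$. The left side of (21) is therefore at least $\frac12\omega_n(I_n-As_n)$.

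The integral on the right side has three parts.

* The range $[w_n,72w_n]$ contributes at most $As_n$.
* On $[w_j,w_{j+1}]$ with $j<n$, we have $\omega\le2\omega_{j+1}$ and $y\le4(w/w_{j+1})\,b_n/b_{j+1}$. This range contributes at most $8s_{j+1}b_n/b_{j+1}$.
* On $[w_*,w_0]$ we have $y\le b_n/b_0$. This range contributes at most $I_*b_n/b_0$.

Since $\zeta(b_n-)\le\omega_n$, we obtain

$$I_n\le A_1\Big(I_*\frac{b_n}{b_0}+\sum_{j=0}^ns_j\frac{b_n}{b_j}\Big)\qquad(n\text{ long}), \tag{25}$$

with an absolute constant $A_1\ge1$ that does not depend on $R$.

*Summation.* By (22), $b_{n+1}\le b_n/2$ for every long $n$. Thus, for fixed $j$, the sum of $b_n/b_j$ over long $n\ge j$ is at most 2. With $S_L=\sum_{j\le L}s_j$, (25) gives

$$\sum_{n\le L,\ n\text{ long}}I_n\le2A_1(I_*+S_L). \tag{26}$$

Now choose $\log R=16A_1$ and $\varepsilon_0=\log(4/3)/\log R$. For $\varepsilon\le\varepsilon_0$, combining (23), (24) and (26) gives

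$$S_{L+1}\le2I_*+\tfrac23S_L+\tfrac16(I_*+S_L).$$

By induction, $S_L\le13I_*$ for all $L$. Equations (23) and (26) then yield $\sum_nI_n\le AI_*$, which proves (20). ∎

## 5. Comparison with replica-symmetric theory

The paramagnet corresponds to $\zeta\equiv1$, for which $\chi_w=1$ and $\mathcal X=\mathbb Ew^2$. The condition $\beta\mathcal X=1$ is then the large-$c$ form of the paramagnet-to-retrieval line of [5], which moves to infinite temperature at $\gamma=3$. By Lemma 2, however, $\zeta\equiv1$ is not a minimizer when $\tau\mathbb Ew^2>1$. For $\gamma\le3$ it is never the state against which retrieval has to be tested.

An RS spin glass corresponds to a single step of $\zeta$ at some $q>0$. Then $\omega(w)=\min\{1,(wq)^{-1/2}\}$, so $\mathcal X$ is infinite exactly when $\mathbb Ew^{3/2}=\infty$, that is, when $\gamma\le5/2$. For $5/2<\gamma\le13/5$, every such RS state has a finite susceptibility, while the true susceptibility is infinite. The difference comes from the small overlaps required by (18). They leave the hubs more responsive than in any RS spin glass.

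When $\mathbb Ew^2<\infty$, we have $\mathcal X\le\mathbb Ew^2$, and Cauchy–Schwarz with (19) gives $\mathcal X\le(\mathbb Ew^2/\tau)^{1/2}$. There is then no recall if $T>\mathbb Ew^2$ or $\alpha>\mathbb Ew^2$. For power laws at large connectivity, the results are as follows.

| Degree exponent | Loads with retrieval at temperature $T$ |
|---|---|
| $2<\gamma\le13/5$ | all $\alpha$ |
| $13/5<\gamma<3-\varepsilon_0$ | at least $\alpha<\max(T,a_0)$ |
| $3-\varepsilon_0\le\gamma\le3$ | up to a capacity of order $1+T$ |
| $\gamma>3$ | none above $\mathbb Ew^2$, and none at all if $T>\mathbb Ew^2$ |

## 6. Conclusions

A divergent second moment of the degree guarantees retrieval at any given load if the temperature is high enough. It does not guarantee unbounded capacity at a given temperature. We have proved that the capacity is unbounded for $\gamma\le13/5$, beyond the range suggested by the RS spin glass. We have also proved that it is finite at and just below $\gamma=3$, the exponent simulated in [5]. There it is of order $1+T$, so heating can restore recall in an overloaded network.

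The results have three limitations. They concern Hebbian bonds at large mean degree, and the retrieval overlap that they guarantee may be small. The absence of recall means that the overlaps tend to zero as $c\to\infty$; it does not exclude a small overlap at fixed $c$. Finally, our constant $\varepsilon_0$ is very small, and we do not claim that $13/5$ is optimal. Locating the borderline between $13/5$ and $3-\varepsilon_0$ remains open.
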